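\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mI}{\mathcal I}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}

\begin{document}

\title{Sharp Wasserstein Asymptotics for the Subcritical Keller--Segel System without Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of the planar Keller--Segel system approach the self-similar solution at the optimal rate, for every subcritical mass and every initial density with finite second moment. No symmetry is assumed. The estimates, in Wasserstein distance and in relative entropy, are explicit, and the Wasserstein ones are uniform up to the critical mass. We also extend to non-radial solutions the differential inequality that Calvez and Carrillo obtained for radial ones. It holds at all times if the mass is at most half the critical mass. For every subcritical mass it holds near the profile, and hence after a finite time. Finally, we prove the corresponding transport inequality at the critical mass.
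\end{abstract}

\section{Introduction}

We consider the Keller--Segel equation for a probability density on the plane,
\begin{equation}\label{KS}
\partial_t n=\frac12\Delta n+2\chi\nabla\cdot\big(n\nabla U[n]\big),\qquad U[n]=\log|\cdot|*n .
\end{equation}
The normalization is that of \cite{CC}; in the usual units the mass is $8\pi\chi$. The second moment $m_2[n]=\int|x|^2n$ obeys
\begin{equation}\label{virial}
m_2[n(t)]=m_2[n_0]+2(1-\chi)t .
\end{equation}
For data with finite second moment there are three regimes, reviewed in \cite{BC}.
\begin{itemize}
\item {\bf Subcritical case.} If $\chi<1$, solutions are global and spread self-similarly.
\item {\bf Critical case.} If $\chi=1$, they concentrate in infinite time.
\item {\bf Supercritical case.} If $\chi>1$, they blow up in finite time.
\end{itemize}

Except in Theorem \ref{thm:critical} and Section \ref{sec:critical}, we assume $0<\chi<1$. A \emph{solution} is the unique global mild solution starting from a probability density with finite second moment. The center of mass is arbitrary. We use the following known facts \cite{BDP,Nagai,EM,Wei}, for which \cite{BC} gives a unified account. Solutions belong to $C([0,\infty);L^1)$, satisfy \eqref{virial}, and depend continuously on the datum in $L^1$ on bounded time intervals. They are bounded on such intervals if the datum is bounded. For $t>0$ they are positive, are continuous with values in every $W^{k,1}\cap W^{k,\infty}$, and satisfy the free energy dissipation identity.

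The rescaled density $\rho(t,x)=e^{2t}n\big(\frac{e^{2t}-1}{2},e^tx\big)$ has the same initial datum and solves
\begin{equation}\label{KSres}
\partial_t\rho=\frac12\Delta\rho+2\chi\nabla\cdot\big(\rho\nabla U[\rho]\big)+\nabla\cdot(x\rho).
\end{equation}
This is the gradient flow, for the Wasserstein distance $W_2$, of
\[
\mathcal F[\rho]=\frac12\int\rho\log\rho+\chi\int\rho\,U[\rho]+\frac12m_2[\rho].
\]
It has a unique equilibrium $\nu$, which is smooth, positive and radial, with $m_2[\nu]=1-\chi$ \cite{BDP,BKLN}. The self-similar solution of \eqref{KS} is $\nu_t(x)=\frac1{2t}\nu(x/\sqrt{2t})$.

Calvez and Carrillo \cite[Theorem 1.2]{CC} proved that \emph{radially symmetric} solutions of \eqref{KSres} satisfy
\begin{equation}\label{diff}
\frac d{dt}W_2(\rho(t),\nu)^2\le-2W_2(\rho(t),\nu)^2 .
\end{equation}
Without symmetry, the known rates come from linearization. Small masses were treated in \cite{BDEF}. Campos and Dolbeault \cite{CD} computed the spectral gap for all $\chi<1$. They deduced the rate $e^{-t}$ for data in $L^2(\nu^{-1})$ that are less concentrated than a profile of larger mass. Ega\~na Fern\'andez and Mischler \cite{EM} obtained the rate $e^{-t}$ in $L^{4/3}$ for data with finite entropy and a finite moment of order larger than $3$. Their constant is not explicit, and with only a second moment their method gives a slower rate. The recent classification \cite{BC} likewise records an unspecified exponent in that class.

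Our first result gives the optimal rate without any of these restrictions. Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$, and define
\[
\mD[\rho]^2=W_2(\rho^*,\nu)^2+m_2[\rho]-m_2[\rho^*].
\]
This quantity equals $W_2(\rho,\nu)^2$ when $\rho$ is radially decreasing. We prove the following in Section \ref{sec:global}.

\begin{theorem}[Long-time asymptotics]\label{thm:global}
Let $0<\chi<1$. Every solution of \eqref{KSres} satisfies, for $t\ge0$,
\begin{equation}\label{global1}
W_2(\rho(t),\nu)\le\mD[\rho(t)]\le e^{-t}\mD[\rho_0]\le e^{-t}\Big(W_2(\rho_0,\nu)+\sqrt{2(1-\chi)}\Big).
\end{equation}
Every solution of \eqref{KS} satisfies, for $t>0$,
\begin{equation}\label{global2}
W_2(n(t),\nu_t)^2\le m_2[n_0],\qquad
\int n(t)\log\frac{n(t)}{\nu_t}\le\big(1+2\pi\chi\nu(0)\big)\frac{m_2[n_0]}{2t}.
\end{equation}
\end{theorem}

Translates of the self-similar solution show that the rates are optimal. The first bound in \eqref{global2} has the best constant: for $n_0=\nu_\eps(\cdot-x_0)$, both sides tend to $|x_0|^2$ as $\eps\to0$. The second gives the optimal rate in rescaled variables in every $L^p$ with $1\le p\le2$, and so covers the norm used in \cite{EM}.

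The estimate \eqref{global1} is not yet a contraction in $W_2$. Section \ref{sec:contraction} is devoted to this finer property.

\begin{theorem}[Contraction towards the profile]\label{thm:contraction}
For every $0<\chi<1$ there is $w_\chi\in(0,+\infty]$ such that every solution of \eqref{KSres} satisfies \eqref{diff} at almost every time at which $W_2(\rho(t),\nu)<w_\chi$. If $\chi\le\frac12$, one can take $w_\chi=+\infty$.

Consequently \eqref{diff} holds for almost every positive $t$ with $e^{-t}\mD[\rho_0]<w_\chi$, and
\begin{equation}\label{K}
W_2(\rho(t),\nu)\le\Big(1+\frac{\sqrt{2(1-\chi)}}{w_\chi}\Big)\,e^{-t}\,W_2(\rho_0,\nu)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

We expect that $w_\chi=+\infty$ for all $\chi<1$, but we have not proved it. For $\frac12<\chi<1$, the validity of \eqref{diff} far from $\nu$ remains open, and our $w_\chi$ comes from a compactness argument. The underlying transport inequality does hold without restriction at the other end of the range, as we show in Section \ref{sec:critical}.

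\begin{theorem}[Critical transport inequality]\label{thm:critical}
Let $\mu(a)=\frac1\pi(1+|a|^2)^{-2}$. Let $\rho$ be a smooth, positive, bounded probability density on $\RR^2$, and let $\phi$ be convex with $\nabla\phi\#\rho=\mu$. Then
\[
2\int\nabla\phi\cdot\nabla U[\rho]\,\rho\le\frac12\int\Delta\phi\,\rho .
\]
\end{theorem}

The left side minus the right side is the formal value of $\frac12\frac d{dt}W_2(n(t),\mu)^2$ for $\chi=1$. Theorem \ref{thm:critical} is thus the planar, non-radial counterpart of the one-dimensional computation in \cite[Section 3.1]{CC}.

\section{Optimal transport tools}

\subsection{Preliminaries}

Write $r=|a|$, $U=U[\nu]$ and $M(r)=\int_{B_r}\nu$. By Newton's theorem $U'=M/r$, and the stationary equation is
\begin{equation}\label{profile}
-\nu'=2\nu\,(r+2\chi U').
\end{equation}
Hence $e^{r^2}\nu$ is decreasing and $U'\le\pi\nu(0)r$.

Let $\rho$ be a smooth positive probability density with finite second moment. The Brenier map $S=\nabla\psi$ from $\nu$ to $\rho$ is a smooth diffeomorphism of $\RR^2$ \cite[Corollary 5]{CF}. Denote its inverse by $T=\nabla\phi$ and put
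\[
A=D^2\psi,\qquad Z=A+A^{-1}-2I=(A-I)A^{-1}(A-I)\ge0 .
\]
We call $\rho$ \emph{regular} if in addition $\int\tr Z\,\nu<\infty$. Identify $\RR^2$ with $\mathbb C$. For $a\ne b$ let
\[
\zeta=\frac{S(a)-S(b)}{a-b}\in\mathbb C,\qquad e=\frac{a-b}{|a-b|}.
\]
A bar over a matrix field denotes its mean on the segment $[a,b]$. Thus $\Re\zeta=e\cdot\bar Ae>0$ and $|\zeta-1|=|(\bar A-I)e|$. Double integrals written with $\nu\nu$ are taken against $\nu(a)\nu(b)\,da\,db$. We define
\[
\mR[\rho]=\frac12\int\tr Z\,\nu-\chi\iint\Re\frac{(\zeta-1)^2}{\zeta}\,\nu\nu .
\]

\subsection{Dissipation of the distance}

The next computation follows \cite{CC} and, for the diffusion term, Bolley, Gentil and Guillin \cite{BGG}.

\begin{lemma}\label{lem:dissipation}
Let $\rho$ solve \eqref{KSres}. Then $W_2(\rho(t),\nu)$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. For almost every $t$, the density $\rho(t)$ is regular and
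\[
\frac12\frac d{dt}W_2(\rho(t),\nu)^2=-W_2(\rho(t),\nu)^2-\mR[\rho(t)].
\]
\end{lemma}

\begin{proof}
Continuity follows from continuity in $L^1$ and \eqref{virial}. By the dissipation identity and the boundedness of $\nabla U[\rho]$, the Fisher information is locally integrable on $(0,\infty)$. The formula for the derivative of $W_2^2$ along a continuity equation \cite[Theorem 8.4.7]{AGS} gives
\[
\frac12\frac d{dt}W_2^2=\int(T-x)\cdot\Big(\frac12\nabla\rho+2\chi\rho\nabla U[\rho]+x\rho\Big)dx .
\]
Since $|T|(\rho+|\nabla\rho|)$ is integrable and $\Delta\phi\ge0$, a cutoff argument gives $\int T\cdot\nabla\rho=-\int\Delta\phi\,\rho$. The interaction integral converges absolutely and can be symmetrized. After the substitution $x=S(a)$, the right side becomes
\[
-\frac12\int(\tr A^{-1}-2)\nu+\chi\iint\Big(\Re\frac1\zeta-1\Big)\nu\nu+\int(a-S)\cdot S\,\nu .
\]
Testing $\frac12\nabla\nu+2\chi\nu\nabla U+a\nu=0$ against $S-a$ gives in the same way
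\[
0=-\frac12\int(\tr A-2)\nu+\chi\iint(\Re\zeta-1)\,\nu\nu+\int(S-a)\cdot a\,\nu .
\]
All terms are finite, and we add the two expressions.
\end{proof}

So \eqref{diff} amounts to $\mR\ge0$. We recall the radial case in this notation.

\begin{lemma}[Calvez--Carrillo \cite{CC}]\label{lem:radial}
If $\rho$ is regular and radial, then $\mR[\rho]\ge0$. Hence radial solutions satisfy $W_2(\rho(t),\nu)\le e^{-t}W_2(\rho_0,\nu)$.
\end{lemma}

\begin{proof}
Let $R(r)=|S(a)|$. The means of $\frac12\tr A$ and $\det A$ on $B_r$ are $R/r$ and $R^2/r^2$. By Jensen's inequality and $(\det A)^{-1/2}\le\frac12\tr A^{-1}$, the ratio $r/R$ is at most the mean of $\frac12\tr A^{-1}$ on $B_r$. Newton's theorem and Fubini's theorem give
\[
\iint\Re\frac{(\zeta-1)^2}{\zeta}\,\nu\nu=2\int\Big(\frac rR+\frac Rr-2\Big)M\nu
\le\int\tr Z(b)\int_{|b|}^\infty2\nu U'\,dr\,db .
\]
By \eqref{profile}, the inner integral is at most $\nu(b)/(2\chi)$.
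\end{proof}

\subsection{Correlation and concentration}

For a set $E$ of finite area, let $E^*$ be the centered disc with the same area. For probability densities $f$ and $\bar f$, with $\bar f$ radial, define
\[
d(f,\bar f)=\sup_E\Big(\int_Ef-\int_{E^*}\bar f\Big)\ge0 .
\]
We write $f\prec\bar f$ if $d(f,\bar f)=0$. Let $\mC[f]$ be the maximum of $\int x\cdot a\,d\gamma$ over couplings $\gamma$ of $f$ and $\nu$, so that
\begin{equation}\label{corr}
W_2(f,\nu)^2=m_2[f]+m_2[\nu]-2\mC[f].
\end{equation}
The next lemma links $W_2$ to rearrangements. It is a form of the functional Urysohn inequality; compare \cite{Rotem}.

\begin{lemma}\label{lem:urysohn}
If $f\prec\bar f$ and both have finite second moment, then $\mC[f]\ge\mC[\bar f]$.
\end{lemma}

\begin{proof}
By Kantorovich duality, $\mC[f]=\int\phi f+\int\psi\nu$ for a pair of conjugate convex functions. As $\nu>0$, the function $\psi$ is finite everywhere. Hence the sublevel sets of $\phi$ are compact and convex.

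For $m\in(0,1)$, let $\lambda(m)$, $R(m)$ and $r(m)$ be the lower $m$-quantiles of $\phi$ under $f$, of $|x|$ under $\bar f$, and of $|a|$ under $\nu$. The set $K=\{\phi\le\lambda(m)\}$ satisfies $m\le\int_Kf\le\int_{K^*}\bar f$, so $|K|\ge\pi R(m)^2$. By Cauchy's perimeter formula and the isoperimetric inequality, its support function $h_K$ has mean at least $R(m)$ on the unit circle. Since $\psi(a)\ge h_K(a)-\lambda(m)$,
\[
\lambda(m)+\frac1{2\pi}\int_0^{2\pi}\psi\big(r(m)e^{i\theta}\big)\,d\theta\ge r(m)R(m).
\]
Integrating over $m$ gives $\mC[f]\ge\int_0^1rR\,dm$. The last integral is $\mC[\bar f]$, because $\bar f$ and $\nu$ are radial.
\end{proof}

\section{Optimal convergence towards the self-similar profile}\label{sec:global}

\subsection{Comparison of concentrations}

The following principle goes back to D\'iaz, Nagai and Rakotoson \cite{DNR} and is used in \cite{Nagai,CD}. We prove it in the form we need by a splitting argument, in the spirit of \cite{ALT}.

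\begin{lemma}\label{lem:comparison}
Let $n$ and $\bar n$ solve \eqref{KS}, with $\bar n_0$ radial and $n_0\prec\bar n_0$. Then $n(t)\prec\bar n(t)$ for all $t$. Moreover, every solution satisfies $n(t)\prec\nu_t$ for $t>0$.
\end{lemma}

\begin{proof}
Let $G_\eps$ be the kernel of $e^{\eps\Delta/2}$. Riesz's rearrangement inequality gives $\int_EG_\eps*f\le\int f^*\,(G_\eps*1_{E^*})$. The function $G_\eps*1_{E^*}$ is radially decreasing with values in $[0,1]$. The layer-cake formula therefore yields
\begin{equation}\label{heat}
d(G_\eps*f,G_\eps*\bar f)\le d(f,\bar f).
\end{equation}
Note also that $d$ is $1$-Lipschitz in each argument for the $L^1$ norm. By convolving the data and using continuous dependence, we may assume that they are bounded.

Fix $t>0$, and let $f=n(t)$ and $\bar f=\bar n(t)$. For small $\eps$, the maps $X=\mathrm{id}-2\chi\eps\nabla U[f]$ and $\bar X=\mathrm{id}-2\chi\eps\nabla U[\bar f]$ are diffeomorphisms. In $L^1$ we have $X\#f=f+2\chi\eps\nabla\cdot(f\nabla U[f])+o(\eps)$. Duhamel's formula then gives, in $L^1$,
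\begin{equation}\label{split}
n(t+\eps)=G_\eps*(X\#f)+o(\eps),\qquad\bar n(t+\eps)=G_\eps*(\bar X\#\bar f)+o(\eps).
\end{equation}

Given $E$, set $F=X^{-1}(E)$ and $\bar F=\bar X^{-1}(E^*)$; the latter is a centered disc. We have $\Delta U[f]=2\pi f$ and $\det D^2U[f]\in L^1$, and the same holds for $\bar f$. So, uniformly in $E$,
\[
|E|=|F|-4\pi\chi\eps\int_Ff+O(\eps^2)=|\bar F|-4\pi\chi\eps\int_{\bar F}\bar f+O(\eps^2).
\]
Let $\delta=\int_Ff-\int_{\bar F}\bar f$. If $\delta>0$, then
\[
\delta\le d(f,\bar f)+\|\bar f\|_\infty\big(|F|-|\bar F|\big)_+\le d(f,\bar f)+4\pi\chi\eps\|\bar f\|_\infty\,\delta+O(\eps^2).
\]
Taking the supremum over $E$ gives
\[
d(X\#f,\bar X\#\bar f)\le\big(1+4\pi\chi\eps\|\bar f\|_\infty\big)\,d(f,\bar f)+O(\eps^2).
\]
By \eqref{heat} and \eqref{split}, the continuous function $d(t)=d(n(t),\bar n(t))$ has upper right derivative at most $4\pi\chi\|\bar n(t)\|_\infty d(t)$. Since $d(0)=0$, Gronwall's lemma gives $d\equiv0$.

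For the last assertion, $G_\eps*n_0\prec G_\eps$, because $G_\eps*n_0$ is an average of translates of $G_\eps$. Also $G_\eps\prec\nu_\eps$, because $\nu_\eps/G_\eps$ is radially decreasing. Thus the solution with datum $G_\eps*n_0$ is $\prec\nu_{t+\eps}$ at time $t$, and we let $\eps\to0$.
\end{proof}

\subsection{The global estimates}

We now combine the two monotonicity properties with the exact law \eqref{virial}. The distance to the profile is then controlled by the excess second moment.

\begin{proof}[Proof of Theorem \ref{thm:global}]
By \eqref{corr},
\[
\mD[\rho]^2=m_2[\rho]+m_2[\nu]-2\mC[\rho^*].
\]
As $\rho\prec\rho^*$, Lemma \ref{lem:urysohn} gives $W_2(\rho,\nu)\le\mD[\rho]$.

Let $\bar\rho$ solve \eqref{KSres} with datum $\rho_0^*$. Lemma \ref{lem:comparison} gives $\rho(t)^*\prec\bar\rho(t)$, so $\mC[\rho(t)^*]\ge\mC[\bar\rho(t)]$ and
\[
\mD[\rho(t)]^2\le W_2(\bar\rho(t),\nu)^2+m_2[\rho(t)]-m_2[\bar\rho(t)].
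\]
The first term is at most $e^{-2t}W_2(\rho_0^*,\nu)^2$ by Lemma \ref{lem:radial}. The difference of moments equals $e^{-2t}(m_2[\rho_0]-m_2[\rho_0^*])$ by \eqref{virial}. Hence $\mD[\rho(t)]\le e^{-t}\mD[\rho_0]$.

With $W=W_2(\rho_0,\nu)$, we have $\mC[\rho_0^*]\ge0$ and $\mC[\rho_0]\le1-\chi+W\sqrt{1-\chi}$. Therefore
\[
\mD[\rho_0]^2\le W^2+2\mC[\rho_0]\le\big(W+\sqrt{2(1-\chi)}\big)^2 ,
\]
which completes \eqref{global1}.

For \eqref{global2}, let $f(x)=2t\,n(t,\sqrt{2t}\,x)$. By Lemma \ref{lem:comparison} and \eqref{virial},
\[
f\prec\nu,\qquad m_2[f]-m_2[\nu]=\frac{m_2[n_0]}{2t}.
\]
Lemma \ref{lem:urysohn} gives $\mC[f]\ge\mC[\nu]=m_2[\nu]$. So $W_2(f,\nu)^2\le m_2[n_0]/(2t)$, which is the first bound after scaling.

The relation $f\prec\nu$ implies $\int(f-\lambda)_+\le\int(\nu-\lambda)_+$ for all $\lambda>0$. Since the masses agree, it follows that $\int f\log f\le\int\nu\log\nu$. Set $k_0=1+2\pi\chi\nu(0)$. By \eqref{profile}, the function $k_0|x|^2+\log\nu$ is radially nondecreasing. As $\int_{B_r}f\le\int_{B_r}\nu$ for all $r$, its integral against $f-\nu$ is nonnegative. Therefore
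\[
\int f\log\frac f\nu\le-\int(f-\nu)\log\nu\le k_0\big(m_2[f]-m_2[\nu]\big). \qedhere
\]
\end{proof}

Let $H=\int f\log(f/\nu)$. Pinsker's inequality gives $\|f-\nu\|_1^2\le2H$. Since $f\prec\nu$ forces $f\le\nu(0)$, Taylor's formula gives $\|f-\nu\|_2^2\le2\nu(0)H$. Interpolation yields the $L^p$ estimates announced in the Introduction.

\section{Contraction without radial symmetry}\label{sec:contraction}

\subsection{Jensen's inequality along segments}

We apply the one-dimensional argument of \cite{CC} on every line of the plane.

\begin{lemma}\label{lem:segment}
For all $a\ne b$,
\[
\Re\frac{(\zeta-1)^2}{\zeta}\le e\cdot\bar Ze,\qquad|\zeta-1|^2\le\Re\zeta\;\tr\bar Z .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $\Re(1/\zeta)\le1/(e\cdot\bar Ae)\le e\cdot\overline{A^{-1}}e$, which gives the first bound. For a unit vector $v$ we have $v\cdot(A-I)e\le(v\cdot Zv)^{1/2}(e\cdot Ae)^{1/2}$. Averaging on the segment and using Cauchy--Schwarz gives the second.
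\end{proof}

Parametrize a pair and a point $p$ of its segment by $a=p+\ell e$ and $b=p-\ell'e$. For a measurable set $\mN$ of pairs and a nonnegative symmetric matrix field $Y$, this change of variables gives
\begin{equation}\label{lines}
\iint_{\mN}e\cdot\bar Ye\;\nu\nu=\int_{\RR^2}\int_{\mathbb S^1}e\cdot Y(p)e\;Q_{\mN}(p,e)\,de\,dp,
\end{equation}
where
\[
Q_{\mN}(p,e)=\int_0^\infty\!\!\int_0^\infty1_{\mN}(a,b)\,\nu(a)\nu(b)\,d\ell\,d\ell' .
\]
We write $Q$ when $\mN$ is the set of all pairs. Recall that $\int_{\mathbb S^1}e\cdot Ye\,de=\pi\tr Y$.

\begin{lemma}\label{lem:Q}
For all $\chi<1$, we have $Q(p,e)\le\nu(p)\int_0^1\nu(u|p|)\,du$. If $\chi\le\frac12$, then $2\pi\chi\,Q(p,e)\le\nu(p)$.
\end{lemma}

\begin{proof}
Write $p=p_0+\tau e$ with $p_0\perp e$. By symmetry we may take $\tau\ge0$. Let $g(\tau)=\nu(p_0+\tau e)$ and $r=|p|$. Then $Q=\int_\tau^\infty g\int_{-\infty}^\tau g$. Since $g$ is even and $|p_0+u\tau e|\ge ur$ for $u\in[0,1]$,
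\[
-\partial_\tau Q=2g\int_0^\tau g\le2\tau g\int_0^1\nu(ur)\,du .
\]
On the other hand, \eqref{profile} reads
\[
-\partial_\tau g=2\tau g\Big(1+4\pi\chi\int_0^1\nu(ur)\,u\,du\Big).
\]
Both $Q$ and $g$ vanish as $\tau\to\infty$, and $\int_0^1\nu(ur)\,du$ decreases with $r$. Integrating from $\tau$ to $\infty$ gives the first assertion. It also gives the second, provided that
\[
2\pi\chi\int_0^1\nu(ur)(1-2u)\,du\le1\qquad\text{for all }r .
\]
The integral is at most $\nu(0)/4$. So it suffices to show that $c:=\pi\chi\nu(0)\le2$ when $\chi\le\frac12$.

Let $m(s)=\chi M(\sqrt s)$. Then $m'(0)=c$, $m(\infty)=\chi$ and $m''=-m'(1+2m/s)$. Thus $(sm')'\le(m-m^2)'$, and so $sm'\le m(1-m)$. It follows that $m/(s(1-m))$ is nonincreasing, whence $m/s\le c/(1+cs)$. Inserting this into the equation gives $m'\ge ce^{-s}(1+cs)^{-2}$. If $c>2$, then
\[
\chi\ge\int_0^\infty\frac{e^{-u/c}}{(1+u)^2}\,du>\int_0^\infty\frac{e^{-u/2}}{(1+u)^2}\,du=1-\frac12\int_0^\infty\frac{e^{-u/2}}{1+u}\,du\ge\frac12 ,
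\]
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

Lemma \ref{lem:segment}, formula \eqref{lines} and Lemma \ref{lem:Q} show that
\begin{equation}\label{half}
\mR[\rho]\ge0\qquad\text{for all regular }\rho,\text{ if }\chi\le\tfrac12 .
\end{equation}
For larger $\chi$, we shall use segments only for the pairs in
\[
\mN_\delta=\{|a-b|\le\delta\}\cup\{\max(|a|,|b|)\ge1/\delta\}.
\]
We have $\sup Q_{\mN_\delta}/\nu\to0$ as $\delta\to0$. Indeed, $Q/\nu$ is uniformly small for large $|p|$ by Lemma \ref{lem:Q}. For bounded $|p|$, the Gaussian decay of $\nu$ gives $Q_{\mN_\delta}\to0$ uniformly. Hence there are numbers $\eps_\delta\to0$, independent of $\rho$, such that
\begin{equation}\label{exceptional}
\chi\iint_{\mN_\delta}\Re\frac{(\zeta-1)^2}{\zeta}\,\nu\nu\le\eps_\delta\int\tr Z\,\nu .
\end{equation}

\subsection{The linearized inequality}

For a vector field $\eta$, viewed as a complex function, define
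\[
\mI(\eta)=\iint\Re\Big(\frac{\eta(a)-\eta(b)}{a-b}\Big)^2\nu\nu .
\]
By Jensen's inequality, \eqref{lines} and Lemma \ref{lem:Q},
\begin{equation}\label{bounded}
\iint\frac{|\eta(a)-\eta(b)|^2}{|a-b|^2}\,\nu\nu\le\pi\nu(0)\int|D\eta|^2\nu .
\end{equation}
The next lemma is a Lagrangian version of the spectral gap of Campos and Dolbeault \cite{CD}. As in their work, the translation mode serves as a ground state.

\begin{lemma}\label{lem:linear}
Let $0<\chi<1$. If $\int|D^2f|^2\nu<\infty$ and $f$ is not affine, then
\[
\mE(f):=\frac12\int|D^2f|^2\nu-\chi\,\mI(\nabla f)>0 .
\]
\end{lemma}

\begin{proof}
Let first $f\in C_c^\infty$. Write $f=f_0+f_1$, where $f_0$ is the average of $f$ over rotations. Since $\mE$ is a rotation-invariant quadratic form, $\mE(f)=\mE(f_0)+\mE(f_1)$.

\emph{The radial part.} Put $\beta=f_0'$. By Newton's theorem, the energy $\int\rho\,U[\rho]$ of $\rho=(\mathrm{id}+\eps\nabla f_0)\#\nu$ is $2\int M\log(r+\eps\beta)\,\nu$ for small $\eps$. Its second derivative at $\eps=0$ is $-\mI(\nabla f_0)$, so $\mI(\nabla f_0)=2\int\beta^2(U'/r)\,\nu$. Moreover, by \eqref{profile},
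\[
\frac12\int|D^2f_0|^2\nu\ge\int\frac{\beta\beta'}r\,\nu=\int\beta^2\,\frac{|\nu'|}{2r}=\int\beta^2\Big(1+2\chi\frac{U'}r\Big)\nu .
\]
Thus $\mE(f_0)\ge\int|\nabla f_0|^2\nu$.

\emph{The non-radial part.} Let $F\in C_c^\infty$ have zero mean on every centered circle. For positive radial functions $\omega$ and $\varphi$, with $\varphi$ vanishing linearly at $0$, integration by parts gives
\begin{equation}\label{ground}
\int\omega|\nabla F|^2=\int\Big(\frac\omega{r^2}-\frac{(r\omega\varphi')'}{r\varphi}\Big)F^2
+\int\omega\Big(\varphi^2\Big|\partial_r\frac F\varphi\Big|^2+\frac{(\partial_\theta F)^2-F^2}{r^2}\Big).
\end{equation}
The last integral is nonnegative by Wirtinger's inequality. The choice $\omega=1$, $\varphi=U'$ gives $\int|\nabla F|^2\ge2\pi\int F^2|\nu'|/U'$.

Let $g=-\nabla\cdot(\nu\nabla f_1)$. It also has zero mean on centered circles, so
\[
-\int g\,U[g]=2\pi\sup_F\Big(2\int gF-\int|\nabla F|^2\Big)\le\int g^2\frac{U'}{|\nu'|}.
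\]
Compute the second derivative of $\mathcal F[(\mathrm{id}+\eps\nabla f_1)\#\nu]$ at $\eps=0$ in Lagrangian and in Eulerian variables. Since $\nu$ is a critical point of $\mathcal F$, the result is
\[
\mE(f_1)+\int|\nabla f_1|^2\nu=\int\frac{g^2}{2\nu}+2\chi\int g\,U[g].
\]
By the preceding bound and \eqref{profile}, the right side is at least
\[
\int\frac{r\,g^2}{|\nu'|}\ge2\int gf_1-\int\frac{|\nu'|}rf_1^2=2\int|\nabla f_1|^2\nu-\int\frac{|\nu'|}rf_1^2 .
\]
Now use \eqref{ground} with $\omega=\nu$ and $\varphi=r$. Adding the radial part, we obtain
\begin{equation}\label{remainder}
\mE(f)\ge\int|\nabla f_0|^2\nu+\int\Big(r^2\Big|\partial_r\frac{f_1}r\Big|^2+\frac{(\partial_\theta f_1)^2-f_1^2}{r^2}\Big)\nu .
\end{equation}

\emph{The general case.} The function $-\log\nu$ is smooth and uniformly convex outside a compact set, so $\nu$ satisfies a Poincar\'e inequality. Hence any $f$ as in the statement lies in $H^2(\nu)$, where $C_c^\infty$ is dense. By \eqref{bounded} and Fatou's lemma in the radial variable, \eqref{remainder} extends to $f$. Its right side vanishes only if $f_0$ is constant and $f_1$ is linear.
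\end{proof}

\subsection{Densities close to the profile}

Closeness in $W_2$ gives no pointwise control of $A$. It does control $\zeta$ outside $\mN_\delta$, and by \eqref{exceptional} this is enough.

\begin{lemma}\label{lem:local}
For every $0<\chi<1$ there is $w_\chi>0$ such that $\mR[\rho]\ge0$ for all regular $\rho$ with $W_2(\rho,\nu)<w_\chi$.
\end{lemma}

\begin{proof}
Suppose that $\rho_k$ are regular, $W_2(\rho_k,\nu)\to0$ and $\mR[\rho_k]<0$. Let $z_k=\int\tr Z_k\,\nu$. We have $z_k>0$, since otherwise $S_k$ is a translation and $\mR[\rho_k]=0$. By \eqref{exceptional},
\begin{equation}\label{far}
\Big(\frac12-\eps_\delta\Big)z_k\le\chi\iint_{\mN_\delta^c}\Re\frac{(\zeta_k-1)^2}{\zeta_k}\,\nu\nu .
\end{equation}
The maps $S_k$ are gradients of convex functions and converge to the identity in $L^2(\nu)$. They therefore converge locally uniformly, and $\zeta_k\to1$ uniformly on $\mN_\delta^c$.

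Set $\eta_k=(S_k-\mathrm{id}-c_k)/\sqrt{z_k}$, with $c_k$ chosen so that $\eta_k$ has zero mean on $B_1$. The second bound of Lemma \ref{lem:segment}, applied to the segment $[a,a+h]$, gives
\[
|\eta_k(a+h)-\eta_k(a)|^2\le|h|\,|S_k(a+h)-S_k(a)|\,\frac{\tr\bar Z_k}{z_k}.
\]
Since $\nu$ is locally bounded below,
\[
\int_{B_R}|\eta_k(a+h)-\eta_k(a)|^2\,da\le C_R|h|\qquad\text{for }|h|\le2R,
\]
uniformly in $k$. With the normalization of the mean, this bounds $\eta_k$ in $L^2_{\rm loc}$. By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2_{\rm loc}$ to a gradient $\eta=\nabla f$.

For a symmetric matrix field $\Xi\in C_c^\infty$, the Cauchy--Schwarz inequality gives
\[
2\,\Xi:D\eta_k=\frac2{\sqrt{z_k}}\tr\big(\Xi(A_k-I)\big)\le\frac{\tr Z_k}{z_k}+\tr(\Xi A_k\Xi).
\]
Integrate against $\nu$ and use that $A_k\to I$ in the sense of distributions. We find $2\langle D\eta,\nu\Xi\rangle\le1+\int|\Xi|^2\nu$ for every $\Xi$. This means that $\int|D^2f|^2\nu\le1$.

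Now divide \eqref{far} by $z_k$ and let $k\to\infty$:
\[
\frac12-\eps_\delta\le\chi\iint_{\mN_\delta^c}\Re\Big(\frac{\eta(a)-\eta(b)}{a-b}\Big)^2\nu\nu .
\]
By \eqref{bounded} we may let $\delta\to0$, and we obtain $\chi\,\mI(\nabla f)\ge\frac12$. So $f$ is not affine, and yet $\mE(f)\le0$. This contradicts Lemma \ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
The assertions about $w_\chi$ follow from Lemma \ref{lem:dissipation}, Lemma \ref{lem:local} and \eqref{half}. By \eqref{global1}, we have $W_2(\rho(t),\nu)<w_\chi$ whenever $e^{-t}\mD[\rho_0]<w_\chi$.

If $W_2(\rho_0,\nu)<w_\chi$, then by continuity and \eqref{diff} the distance stays below $w_\chi$. In that case \eqref{K} holds with constant $1$. If $W_2(\rho_0,\nu)\ge w_\chi$, then \eqref{K} follows from \eqref{global1}.
\end{proof}

\section{The critical case}\label{sec:critical}

The segment argument cannot reach $\chi=1$. For the critical profile one finds $2\pi Q(0,e)=\pi/8$, which exceeds $\mu(0)=1/\pi$. We use instead the Cauchy transform
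\[
\mathsf Kv(z)=\frac1\pi\int\frac{v(y)}{z-y}\,dy,\qquad\bar\partial\,\mathsf Kv=v .
\]
The following lemma is B\"ar's lower bound for the Dirac operator on the sphere \cite{Bar}, written in a flat chart. We include a proof based on H\"ormander's weighted identity \cite{Hor}. See \cite{Seo} for other sharp bounds on $\mathsf K$.

\begin{lemma}\label{lem:bar}
If $0\le h\in C_c^\infty$ and $\int h^2=\pi$, then $h^{1/2}\mathsf Kh^{1/2}$ has norm at most $1$ on $L^2$.
\end{lemma}

\begin{proof}
The operator is compact; let $s>0$ be its norm. A pair of singular vectors yields functions $u$ and $v$, of order $1/|z|$ at infinity, such that
\[
s\,\bar\partial u=h\bar v,\qquad s\,\bar\partial v=-h\bar u,\qquad hu\not\equiv0,\quad hv\not\equiv0 .
\]
They are smooth by elliptic regularity. Let $\varphi=\frac2\pi U[h^2]$, so that $\partial\bar\partial\varphi=h^2$. Integration by parts gives
\[
\int|\bar\partial u|^2e^\varphi=\int|\partial u+u\,\partial\varphi|^2e^\varphi+\int h^2|u|^2e^\varphi .
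\]
There is no boundary term. Indeed, $u$ and $\partial\varphi$ are holomorphic near infinity, with $u=c/z+O(z^{-2})$ and $\partial\varphi=1/z+O(z^{-2})$. Thus $\partial u+u\,\partial\varphi=O(z^{-3})$, while $e^\varphi=O(|z|^2)$.

It follows that $\int h^2|v|^2e^\varphi\ge s^2\int h^2|u|^2e^\varphi$. The same holds with $u$ and $v$ exchanged, so $s\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Applying Lemma \ref{lem:bar} to the function $h^{3/2}$ gives $\int h|\mathsf K(h^2)|^2\le\int h^3$. By approximation in $L^2\cap L^3$, the Hardy--Littlewood--Sobolev inequality and Fatou's lemma, this extends to $h=\sqrt{\pi\rho}$. Since $|\mathsf K(\pi\rho)|=|\nabla U[\rho]|$, we get
\[
\int\rho^{1/2}|\nabla U[\rho]|^2\le\pi\int\rho^{3/2}.
\]
Young's inequality then yields
\begin{align*}
2\int\nabla\phi\cdot\nabla U[\rho]\,\rho
&\le\sqrt\pi\int\rho^{3/2}|\nabla\phi|^2+\frac1{\sqrt\pi}\int\rho^{1/2}|\nabla U[\rho]|^2\\
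&\le\sqrt\pi\int\rho^{3/2}\big(1+|\nabla\phi|^2\big).
\end{align*}
By the Monge--Amp\`ere equation $\rho=\mu(\nabla\phi)\det D^2\phi$, the last expression equals $\int\rho\sqrt{\det D^2\phi}$. This is at most $\frac12\int\Delta\phi\,\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions, G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 37--65.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{Bar} C. B\"ar, Lower eigenvalue estimates for Dirac operators, \emph{Math. Ann.} 293 (1992), 39--46.

\bibitem{BKLN} P. Biler, G. Karch, P. Lauren\c cot, T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, \emph{Math. Methods Appl. Sci.} 29 (2006), 1563--1583.

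\bibitem{BDEF} A. Blanchet, J. Dolbeault, M. Escobedo, J. Fern\'andez, Asymptotic behaviour for small mass in the two-dimensional parabolic-elliptic Keller--Segel model, \emph{J. Math. Anal. Appl.} 361 (2010), 533--542.

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} 2006, no.~44.

\bibitem{BGG} F. Bolley, I. Gentil, A. Guillin, Convergence to equilibrium in Wasserstein distance for Fokker--Planck equations, \emph{J. Funct. Anal.} 263 (2012), 2430--2457.

\bibitem{BC} F. Buseghin, C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller--Segel system, arXiv:2606.20870.

\bibitem{CC} V. Calvez, J. A. Carrillo, Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities, \emph{Proc. Amer. Math. Soc.} 140 (2012), 3515--3530; arXiv:1007.2837.

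\bibitem{CD} J. F. Campos, J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller--Segel model in the plane, \emph{Comm. Partial Differential Equations} 39 (2014), 806--841.

\bibitem{CF} D. Cordero-Erausquin, A. Figalli, Regularity of monotone transport maps between unbounded domains, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7101--7112; arXiv:1902.07621.

\bibitem{DNR} J. I. D\'iaz, T. Nagai, J.-M. Rakotoson, Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\RR^N$, \emph{J. Differential Equations} 145 (1998), 156--183.

\bibitem{EM} G. Ega\~na Fern\'andez, S. Mischler, Uniqueness and long time asymptotic for the Keller--Segel equation: the parabolic-elliptic case, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1159--1194.

\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.

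\bibitem{Nagai} T. Nagai, Convergence to self-similar solutions for a parabolic-elliptic system of drift-diffusion type in $\RR^2$, \emph{Adv. Differential Equations} 16 (2011), 839--866.

\bibitem{Rotem} L. Rotem, On the mean width of log-concave functions, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, Springer, 2012.

\bibitem{Seo} J. Seo, Sharp Dirac--Sobolev inequalities in low dimensions, arXiv:2611.37607.

\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation, \emph{J. Funct. Anal.} 274 (2018), 388--401.

\end{thebibliography}

\end{document}
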